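# A short proof of Iwane's theorem on non-nef loci in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwane proved that the non-nef locus and the restricted base locus coincide on mildly singular projective schemes over a Dedekind base. That proof rests on the theory of test ideal sheaves in mixed characteristic. We give a short proof that does not use this theory. The absolute integral closure, pushed forward to projective space, is $p$-adically a direct sum of line bundles $\mathcal O(-a)$ with $a\ge 0$. Projection onto one summand produces the required section.

## 1. Introduction

**Theorem 1** (Iwane [Iw, Main Theorem]). *Let $S$ be a Dedekind scheme of characteristic zero, and let $f:X\to S$ be a projective surjective morphism from a normal integral scheme. Suppose that every non-closed point $x\in X$ is either*

1. *of equal characteristic zero and of klt type, or*
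2. *of mixed characteristic and of BCM-regular type.*

*Then $\operatorname{NNef}(D/S)=\mathbf B_-(D/S)$ for every $\mathbb R$-Cartier $\mathbb R$-divisor $D$ on $X$.*

### Previous results

Boucksom, Broustet and Pacienza conjectured this equality for normal projective varieties [BBP]. In characteristic zero it is due to Nakayama for smooth varieties ([Na]; see also [E1]) and to Cacciola and Di Biagio for varieties of klt type [CD]. The analogues in characteristic $p$ are due to Mustață [Mus], Sato [Sa] and Murayama [Mu1]. Hacon, Lamarche and Schwede treated regular schemes over a complete local base of mixed characteristic [HLS].

To my knowledge, [Iw] contains the only previous proof of Theorem 1. It uses the test ideal sheaf of [B2] and three theorems about it:

- it satisfies effective global generation;
- it becomes the multiplier ideal after inverting $p$;
- it becomes the BCM test ideal after completing at any point of residue characteristic $p$, closed or not.

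It also uses Ma and Schwede's theorem that any set of perfectoid big Cohen–Macaulay algebras is dominated by a single one, Izumi's theorem for singular local rings, and Moret-Bailly's relative Fujita–Zariski theorem.

### What is new

The contribution of this paper is a proof of Theorem 1 that uses none of the results just listed. In mixed characteristic, its only deep input is Bhatt's work on absolute integral closures [Bh], on which [B2] also depends.

The new step is the following construction of sections. Choose a finite map $\pi:X\to\mathbb P^n$, with relative canonical sheaf $\omega$, and let $\mathcal O^+$ be the absolute integral closure of $\mathcal O_X$. For a suitable fixed divisor $H$, a $k$-th root of a section of $kL$ gives a map $\omega(-L-H)\to\mathcal O^+$. Each summand of $\pi_*\mathcal O^+$ gives, $p$-adically, a map $\mathcal O^+\to\omega$. The composite
$$\omega(-L-H)\longrightarrow\mathcal O^+\longrightarrow\omega$$
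is a section of $L+H$. BCM-regularity shows that one of these composites is nonzero at $x$. A direct sum decomposition can be localized at any point, so non-closed points require no comparison theorem.

The other ingredients are adapted from known arguments. The splitting is Horrocks' criterion [Ho] applied to Bhatt's vanishing theorem. Producing sections from the Cohen–Macaulay property of absolute integral closures goes back to Smith [Sm]; see also [B1, HLS]. Lemma 4 is an easy case of a trick of Gabber (see [C, Lemma 2.5.1]). The treatment of closed points is a weak form of [E2, Proposition 1.1] that needs only Serre vanishing. Section 6 is a condensed version of the argument of [CD]. All these steps are proved below, and no result of [Iw] is used.

## 2. Definitions and quoted results

### The two loci

We use the definitions of [Iw]. For a Cartier divisor $L$, the base locus $\operatorname{Bs}|L/S|$ is the support of the cokernel of $f^*f_*\mathcal O(L)\to\mathcal O(L)$. It commutes with flat base change. For a $\mathbb Q$-Cartier $\mathbb Q$-divisor $E$, put $\mathbf B(E/S)=\bigcap_m\operatorname{Bs}|mE/S|$, where $mE$ is Cartier and $m>0$. We omit $S$ when it is affine.

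Call such an $E$ a *perturbation* of $D$ if $E-D$ is $f$-ample. For a divisorial valuation $v$ over $X$, let $\sigma_v(E)=\inf v(G)$. Here $G$ runs over effective $\mathbb Q$-Cartier $\mathbb Q$-divisors that are defined, and numerically equivalent to $E$, over some open neighbourhood in $S$ of the image of the centre of $v$. Set
$$\mathbf B_-(D/S)=\bigcup_E\mathbf B(E/S),\qquad v_{\rm num}(D/S)=\sup_E\sigma_v(E),$$
where $E$ runs over the perturbations of $D$.

If $D$ is pseudo-effective on the generic fibre, then $\operatorname{NNef}(D/S)$ is the union of the closures of the centres of all $v$ with $v_{\rm num}(D/S)>0$. Otherwise it is $X$. Recall that $f$-ampleness is an open numerical condition [Ke].

### The singularities

Let $R$ be a complete Noetherian local domain of mixed characteristic $(0,p)$, with absolute integral closure $R^+$. An $R^+$-algebra $B$ is *perfectoid big Cohen–Macaulay* if

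- every system of parameters of $R$ is a regular sequence on $B$, with nonzero quotient, and
- $B$ is $p$-adically complete and $p$-torsion free, and Frobenius $B/p^{1/p}\to B/p$ is bijective.

Let $x\in X$, let $\mathfrak m$ be the maximal ideal of $\mathcal O_{X,x}$, and let $d=\dim\mathcal O_{X,x}$. Let $K$ be a canonical divisor on $X_x=\operatorname{Spec}\mathcal O_{X,x}$. Consider $\mathbb Q$-divisors $\Delta_x\ge0$ on $X_x$ such that $r(K+\Delta_x)=\operatorname{div}g$ for some $r\geq 1$ and some rational function $g$.

The point $x$ is *of klt type* if some such pair $(X_x,\Delta_x)$ is klt.

In mixed characteristic put $R=\widehat{\mathcal O}_{X,x}$. Multiplication by $g^{1/r}$ maps $\mathcal O_{X,x}(K)$ into $R^+$. The point $x$ is *of BCM-regular type* if, for some such $\Delta_x$, the map
$$g^{1/r}:H^d_{\mathfrak m}(\mathcal O_{X,x}(K))\longrightarrow H^d_{\mathfrak m}(B)\tag{2.1}$$
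is injective for every perfectoid big Cohen–Macaulay $R^+$-algebra $B$. This is the definition of BCM-regularity of the completed pair [MS, §6]. It does not depend on $K$, $r$, $g$ or the chosen root.

### Results used in mixed characteristic

Let $R$ be a complete Noetherian local domain of mixed characteristic $(0,p)$.

**(A)** [Bh, Theorem 1.1] Every system of parameters of $R/p$ is a regular sequence on $R^+/p$.

**(B)** [Bh, Theorem 1.3; see also B1, §3] Let $X$ be integral, projective and flat of relative dimension $n$ over a complete DVR of mixed characteristic $(0,p)$. Let $A$ be an ample Cartier divisor, and let $\mathcal O^+$ be the integral closure of $\mathcal O_X$ in an algebraic closure of the function field. Then
$$H^i\big(X,(\mathcal O^+/p)(jA)\big)=0\quad\text{if } i<n,\ j<0,\quad\text{or if } i>0,\ j\ge0.$$
Bhatt states that the corresponding groups for $\mathcal O_X/p$ are killed by a finite cover. The form above follows by taking the colimit over all finite covers.

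**(C)** [B1, Theorem 2.8] Let $C$ be a $p$-torsion free $R$-module. Suppose every system of parameters of $R/p$ is a regular sequence on $C/p$, with nonzero quotient. Then every system of parameters of $R$ is a regular sequence on the $p$-adic completion of $C$, with nonzero quotient.

### Results used in characteristic zero

We use log resolutions [Hi] and two standard facts.

**(D)** (Kawamata–Viehweg vanishing [Mu2, Theorem A]) Let $h:W\to T$ be a proper surjective morphism of integral Noetherian $\mathbb Q$-schemes, where $W$ is regular and $T$ has a dualizing complex. Let $N\sim_{\mathbb Q}K_W+\Gamma+M$ be a Cartier divisor, where $\Gamma$ has simple normal crossing support, $\lfloor\Gamma\rfloor=0$, and $M$ is $h$-nef and $h$-big. Then $R^ih_*\mathcal O(N)=0$ for $i>0$.

**(E)** [Hi, Ch. III, §3; JM, Proposition 5.10] Let $\mathfrak b\neq0$ be an ideal sheaf on a regular integral excellent $\mathbb Q$-scheme $Y$. The function $y\mapsto\operatorname{ord}_y\mathfrak b$ is upper semicontinuous. If $P$ is a prime divisor over $Y$ with centre $y$ and log discrepancy $a(P;Y)$, then $\operatorname{ord}_P\mathfrak b\le a(P;Y)\operatorname{ord}_y\mathfrak b$.

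## 3. Reduction to a statement at one point

Over an affine base, write $v(\|L\|)=\inf\{v(G):0\le G\sim_{\mathbb Q}L\}$.

**Proposition 2.** *Let $V$ be a field or a DVR of characteristic zero, and let $X$ be normal, integral, projective and flat over $V$. Let $x\in X$ be a non-generic point. Assume either that $\mathbb Q\subset V$ and $x$ is of klt type, or that $x$ is of mixed characteristic and of BCM-regular type.*

*Then there is a Cartier divisor $H$ with the following property. If $L$ is a Cartier divisor and $v(\|L\|)=0$ for every divisorial valuation $v$ with centre $x$, then $x\notin\operatorname{Bs}|L+H|$.*

**Proof of Theorem 1, assuming Proposition 2.** If $D$ is not pseudo-effective on the generic fibre, then neither is some perturbation, and both loci equal $X$. So assume that $D$ is pseudo-effective there. Every perturbation $E$ is then big on the generic fibre, so $\mathbf B(E/S)\ne X$.

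If the centre of $v$ lies outside $\mathbf B(E/S)$, then $\sigma_v(E)=0$. Since $\mathbf B(E/S)$ is closed, this gives $\operatorname{NNef}(D/S)\subset\mathbf B_-(D/S)$.

Conversely, let $z\in\mathbf B(E/S)$ for a perturbation $E$. Choose an $f$-ample $\mathbb Q$-divisor $A$ so small that $E_i=E-iA$ is a perturbation for $i=1,2,3$. Note that $z\in\mathbf B(E_1/S)$.

*Claim: some non-closed point $x\in\mathbf B(E_1/S)$ has $z$ in its closure.*

Otherwise $z$ is an isolated closed point of $\mathbf B(E_1/S)$. Work over an affine neighbourhood of $f(z)$. Choose $m$ with $mA$ and $mE_1$ Cartier and $\operatorname{Bs}|mE_1|=\mathbf B(E_1)$. Let $\mu:Y\to X$ be the blow-up of the base ideal $\mathfrak b$ of $|mE_1|$, and write $\mathfrak b\mathcal O_Y=\mathcal O(-Z)$.

Generators of $H^0(X,mE_1)$ embed $Y$ in some $\mathbb P^l_X$, with $\mathcal O(1)|_Y=\mathcal O(m\mu^*E_1-Z)$. Hence $m\mu^*E-Z$ is ample. For $k\gg0$ we have $R\mu_*\mathcal O(-kZ)=\mathfrak b^k$, so Serre vanishing on $Y$ gives
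$$H^1(X,\mathfrak b^k(kmE))=0.$$
Thus every section of $(\mathcal O_X/\mathfrak b^k)(kmE)$ lifts to $X$. As $z$ is isolated in the support of this sheaf, one such section is nonzero at $z$. This contradicts $z\in\mathbf B(E/S)$ and proves the claim.

It now suffices to show that $x\in\operatorname{NNef}(D/S)$. Suppose not, and put $V=\mathcal O_{S,f(x)}$. Let $v$ be a divisorial valuation with centre $x$. Then $\sigma_v(E_3)=0$. If $G\ge0$ is numerically equivalent to $E_3$ over a neighbourhood of $f(x)$, then $E_2-G$ is ample on $X_V$, so $v(\|E_2\|)\le v(G)$ on $X_V$. Therefore $v(\|E_2\|)=0$.

The point $x$ is neither closed nor generic, so Proposition 2 applies on $X_V$. It gives $x\notin\operatorname{Bs}|mE_2+H|$ for all sufficiently divisible $m$. For large divisible $m$, the divisor $mA-H$ is globally generated, so $x\notin\operatorname{Bs}|mE_1|$. This contradicts $x\in\mathbf B(E_1/S)$. ∎

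The rest of the paper proves Proposition 2.

## 4. The divisor $H$

Let $n$ be the relative dimension of $X$ over $V$. If $n=0$, then $X$ is affine and all base loci are empty. So assume $n\ge1$.

Embed $X$ in a projective space over $V$. Choose $n+1$ forms of the same degree with no common zero on the closed fibre of $X$, and lift their coefficients to $V$. By properness, the lifts have no common zero on $X$. They define a finite surjection
$$\pi:X\to\mathbb P:=\mathbb P^n_V.$$
Write $\pi^*\mathcal O(1)=\mathcal O(A)$.

Define the sheaf $\omega$ on $X$ by $\pi_*\omega=\mathcal Hom(\pi_*\mathcal O_X,\mathcal O_{\mathbb P})$. For every coherent sheaf $\mathcal M$ on $X$, composition with evaluation at $1$ gives
$$\operatorname{Hom}_X(\mathcal M,\omega)=\operatorname{Hom}_{\mathbb P}(\pi_*\mathcal M,\mathcal O_{\mathbb P}).\tag{4.1}$$
We have $\omega\cong\mathcal O_X(K)$ with $K=K_X+(n+1)A$, and we identify these two sheaves.

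Let $\Delta_x$ be the boundary given by the hypothesis on $x$, and write $r(K+\Delta_x)=\operatorname{div}g$ on $X_x$. The negative part of the $\mathbb Q$-divisor $\frac1r\operatorname{div}g-K$ on $X$ misses $x$. Hence there is an effective Cartier divisor $H$, not containing $x$, such that
$$\Delta:=\tfrac1r\operatorname{div}g-K+H\ \ge\ 0.\tag{4.2}$$
Indeed, round up the negative part, twist its ideal sheaf by a large multiple of $A$, and take a section that is nonzero at $x$. Note that $\Delta$ restricts to $\Delta_x$ on $X_x$.

We show that this $H$ works. Fix $L$ as in Proposition 2. After a linear equivalence, we may assume that $x\notin\operatorname{Supp}L$. We regard sections of divisors as rational functions.

## 5. Mixed characteristic

In this section $V$ is a DVR with uniformizer $\varpi$ and residue field $\kappa$ of characteristic $p$.

**Lemma 3** (splitting). *Assume that $V$ is complete, and put $\mathcal E=\pi_*\mathcal O^+$. There are a family of integers $a_i\ge0$ and compatible isomorphisms*
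$$\mathcal E/\varpi^e\cong\bigoplus_i\mathcal O_{\mathbb P}(-a_i)/\varpi^e\qquad(e\ge1).$$

*Proof.* The vanishing of $H^i((\mathcal E/p)(j))$ means that multiplication by $p$ is surjective on $H^i(\mathcal E(j))$ and injective on $H^{i+1}(\mathcal E(j))$. The same then holds for $\varpi$. So the vanishing in (B) also holds for the quasi-coherent sheaf $\mathcal F=\mathcal E/\varpi$ on $\mathbb P^n_\kappa$.

Consider the module $M=\bigoplus_{j\in\mathbb Z}H^0(\mathcal F(j))$ over $\kappa[T_0,\dots,T_n]$, and let $\mathfrak n=(T_0,\dots,T_n)$. By (B), $M$ is zero in negative degrees, and $H^i(\mathcal F(j))=0$ for $0<i<n$ and all $j$. The usual comparison of sheaf and local cohomology gives $H^i_{\mathfrak n}(M)=0$ for $i\le n$. Hence $\operatorname{Ext}^n(\kappa,M)=0$. By self-duality of the Koszul complex, this says that $\operatorname{Tor}_1(\kappa,M)=0$.

The graded Nakayama lemma holds for all modules that are bounded below, so $M$ is free. Its homogeneous basis elements have degrees $a_i\ge0$, and they give an isomorphism $\bigoplus_i\mathcal O(-a_i)/\varpi\to\mathcal F$.

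Since $H^1(\mathcal F(a_i))=0$ by (B), each basis element lifts successively to sections of $(\mathcal E/\varpi^e)(a_i)$ for all $e$. We obtain compatible maps $\bigoplus_i\mathcal O(-a_i)/\varpi^e\to\mathcal E/\varpi^e$. As $\mathcal E$ is $\varpi$-torsion free, they are isomorphisms on the graded pieces of the $\varpi$-adic filtration. Hence they are isomorphisms. ∎

**Lemma 4** (Gabber's trick). *Let $(R,\mathfrak m)$ be a complete Noetherian local domain of mixed characteristic, let $\mathfrak q\subset R$ be an ideal, and let $w\in R^+$. Suppose that for each $j\ge1$ there is $c_j\in R^+$ with*
$$c_jw\in\mathfrak qR^+\quad\text{and}\quad c_j^{\,j}\notin\mathfrak mR^+.$$
*Then $w\in\mathfrak qB$ for some perfectoid big Cohen–Macaulay $R^+$-algebra $B$.*

*Proof.* Put $\Pi=\prod_{j\ge1}R^+$, $c=(c_j)\in\Pi$ and $C=\Pi[1/c]$. Let $B$ be the $p$-adic completion of $C$.

Every ideal $J\subset R$ is finitely generated, so $J\Pi=\prod_jJR^+$. Thus $cw\in\mathfrak q\Pi$, and so $w\in\mathfrak qB$. Also $C\ne\mathfrak mC$. Otherwise $c^j\in\mathfrak m\Pi$ for some $j\geq 1$, which fails in the $j$-th coordinate.

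The ring $R^+$ has the following three properties:

- it is $p$-torsion free;
- each term of a system of parameters of $R/p$ is a nonzerodivisor modulo $p$ and the preceding terms, by (A);
- Frobenius $R^+/p^{1/p}\to R^+/p$ is bijective, because $R^+$ is normal and has all $p$-th roots.

All three pass to products and localizations, hence to $C$. So $B$ is perfectoid, and it is big Cohen–Macaulay by (C). ∎

**Proof of Proposition 2 in mixed characteristic.** Let $\mathfrak m$, $d$ and $R=\widehat{\mathcal O}_{X,x}$ be as in Section 2, and put $y=\pi(x)$.

*Step 1: a socle element.* Choose a system of parameters $z_1,\dots,z_d$ of $\mathcal O_{\mathbb P,y}$. By finiteness and going-down, it is also one of $\mathcal O_{X,x}$. The nonzero module
$$H^d_{\mathfrak m}(\omega_x)=\varinjlim_e\ \omega_x/(z_1^e,\dots,z_d^e)\omega_x$$
contains a nonzero element killed by $\mathfrak m$. Take $\mathfrak q=(z_1^e,\dots,z_d^e)\subset\mathcal O_{\mathbb P,y}$ with $e$ large. Then this element is represented modulo $\mathfrak q$ by some $u\in\omega_x$ satisfying
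$$\mathfrak m u\subset\mathfrak q\omega_x.\tag{5.1}$$
Since (2.1) is injective, the element $w=g^{1/r}u\in R^+$ does not lie in $\mathfrak qB$ for any perfectoid big Cohen–Macaulay $R^+$-algebra $B$.

*Step 2: a root of a section.* Fix a divisorial valuation $v$ with centre $x$, for example a Rees valuation of $\mathfrak m$. Since $v(\|L\|)=0$, for each $j\ge1$ there are $k_j\geq 1$ and $0\ne s_j\in H^0(X,k_jL)$ with
$$j\,v(s_j)<k_j\,v(\mathfrak m).$$
Put $c_j=s_j^{1/k_j}\in R^+$. If $c_j^{\,j}\in\mathfrak mR^+$, then $s_j^{\,j}\in\mathfrak m^{k_j}R^+$. Integral dependence on an ideal descends along integral extensions and faithfully flat extensions [HS, Propositions 1.6.1 and 1.6.2]. So $s_j^{\,j}$ would be integral over $\mathfrak m^{k_j}$, contradicting the displayed inequality.

Thus $c_j^{\,j}\notin\mathfrak mR^+$ for all $j$. By Lemma 4 and Step 1, there is a $j$ with $c_jw\notin\mathfrak qR^+$. Writing $s=s_j$ and $k=k_j$, we have
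$$\gamma u\notin\mathfrak qR^+,\qquad\text{where }\gamma=s^{1/k}g^{1/r}.\tag{5.2}$$

*Step 3: projection onto a summand.* We deduce $x\notin\operatorname{Bs}|L+H|$ from (4.2), (5.1) and (5.2).

For this we may assume that $V$ is complete. Indeed, $V$ is excellent, so $X_{\widehat V}$ is normal. Replace $X$ by the connected component of $X_{\widehat V}$ containing $x$, and pull back all the data. The ring $R$ is unchanged, and both $\omega$ and base loci commute with this flat base change.

Form $\mathcal O^+$ using the algebraic closure of the function field inside $\operatorname{Frac}R^+$, so that $\mathcal O^+_x\subset R^+$. Put $\mathcal M=\mathcal O_X(K-H-L)$. Then $\mathcal M_x=\omega_x$. By (4.2),
$$\tfrac1k\operatorname{div}s+\tfrac1r\operatorname{div}g\ \ge\ K-H-L.$$
So $(\gamma h)^{kr}$ is regular for every local section $h$ of $\mathcal M$. Multiplication by $\gamma$ therefore defines a map $\mathcal M\to\mathcal O^+$.

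The ring $(\pi_*\mathcal O_X)_y/\mathfrak q$ is Artinian. Hence, for quasi-coherent $\mathcal G$ on $X$, there is a functorial decomposition
$$(\pi_*\mathcal G)_y/\mathfrak q=\bigoplus_{\pi(x')=y}\mathcal G_{x'}/\mathfrak q\mathcal G_{x'}.$$
Let $\bar u\in(\pi_*\mathcal M)_y/\mathfrak q$ have component $u$ at $x$ and component zero at the other points. By (5.2), $\gamma\bar u\ne0$ in $\mathcal E_y/\mathfrak q$.

As $\mathfrak q$ contains a power of $\varpi$, Lemma 3 gives $\mathcal E_y/\mathfrak q=\bigoplus_i\mathcal O(-a_i)_y/\mathfrak q$. Choose $i$ such that the $i$-th coordinate of $\gamma\bar u$ is nonzero. Consider the compatible maps
$$\pi_*\mathcal M\xrightarrow{\ \gamma\ }\mathcal E/\varpi^e\xrightarrow{\ \mathrm{pr}_i\ }\mathcal O(-a_i)/\varpi^e\qquad(e\ge1).$$
Formal completion is fully faithful on coherent sheaves on $\mathbb P$ [EGA, 5.1.3]. So these maps come from a single map $\pi_*\mathcal M\to\mathcal O(-a_i)$. Since $a_i\ge0$, we may multiply it by a form of degree $a_i$ that is nonzero at $y$. The result is a map $\pi_*\mathcal M\to\mathcal O_{\mathbb P}$ that does not kill $\bar u$.

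By (4.1), this map factors through $\pi_*\beta$ for some
$$\beta\in\operatorname{Hom}_X(\mathcal M,\omega)=H^0(X,L+H).$$
Then $\beta\bar u\ne0$, which means that $\beta u\notin\mathfrak q\omega_x$. By (5.1), $\beta\notin\mathfrak m$. Thus $\beta$ is a section of $L+H$ that is nonzero at $x$. ∎

## 6. Characteristic zero

**Proof of Proposition 2 when $\mathbb Q\subset V$.** Let $\mathfrak b_k$ be the base ideal of $|kL|$. Take a log resolution $\mu:Y\to X_x$ of $(X_x,\Delta_x)$, and write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. The pair is klt, so all coefficients of $\Delta_Y$ are at most $1-\delta$ for some $0<\delta<1$. Since $(Y,\operatorname{Supp}\Delta_Y)$ is log canonical, the log discrepancies satisfy
$$a(P;X,\Delta)\ge\delta\,a(P;Y)$$
for every prime divisor $P$ over $X_x$.

By (E), the sets $U_k=\{y\in Y:\operatorname{ord}_y(\mathfrak b_k\mathcal O_Y)<\delta k\}$ are open. They satisfy $U_k\subset U_{kl}$, because $\mathfrak b_k^l\subset\mathfrak b_{kl}$. They cover $\mu^{-1}(x)$, because $\operatorname{ord}_y$ is a divisorial valuation with centre $x$ for each $y$ in this fibre. Every point of $Y$ specializes into the fibre, so they cover $Y$.

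Hence $U_k=Y$ for some $k$. By (E), every prime divisor $P$ over $X_x$ then satisfies
$$\tfrac1k\operatorname{ord}_P\mathfrak b_k<\delta\,a(P;Y)\le a(P;X,\Delta).\tag{6.1}$$

Take a projective log resolution $\nu:W\to X$ of $(X,\Delta,\mathfrak b_k)$, and write $\mathfrak b_k\mathcal O_W=\mathcal O(-Z)$. Put
$$G=\big\lceil K_W-\nu^*(K_X+\Delta)-\tfrac1kZ\big\rceil,\qquad\mathcal J=\nu_*\mathcal O_W(G).$$
Since $\Delta\ge0$, the positive part of $G$ is exceptional, so $\mathcal J\subset\mathcal O_X$. By (6.1), $G$ is effective over $X_x$, so $\mathcal J_x=\mathcal O_{X,x}$.

By (4.2) we have $H\sim_{\mathbb Q}K_X+\Delta+(n+1)A$. Therefore
$$G+\nu^*(L+H-iA)\ \sim_{\mathbb Q}\ K_W+\Gamma+\big(\nu^*L-\tfrac1kZ\big)+(n+1-i)\nu^*A,$$
where $\Gamma$ has simple normal crossing support and $\lfloor\Gamma\rfloor=0$. The divisor $k\nu^*L-Z$ is globally generated. So for $i\le n$, the sum of the last two terms is nef and big, both over $X$ and over $V$. Applying (D) over $X$ and over $V$ gives
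$$H^i\big(X,\mathcal J(L+H-iA)\big)=0\qquad(1\le i\le n).$$
For $i>n$ these groups vanish because $X$ is finite over $\mathbb P^n_V$.

Thus $\pi_*(\mathcal J(L+H))$ is $0$-regular in the sense of Castelnuovo and Mumford, and hence globally generated. Since $\pi$ is finite, $\mathcal J(L+H)$ is globally generated too. As $\mathcal J_x=\mathcal O_{X,x}$, we conclude that $x\notin\operatorname{Bs}|L+H|$. ∎

This completes the proof of Proposition 2, and hence of Theorem 1.
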